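\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ep}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oo}{[\![}
\newcommand{\cc}{]\!]}
\newcommand{\pp}{\varepsilon}
\newcommand{\bd}{\overline{d}}
\DeclareMathOperator{\gr}{graph}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ev}{ev}

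\title{Stability of compact leaves of Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability, compact leaves, $L_\infty$-algebra, Dirac geometry, Poisson geometry.}

\begin{document}

\begin{abstract}
We give a criterion for a compact leaf of a Dirac structure, in an arbitrary Courant algebroid, to persist under $C^1$-small perturbations. It extends the criterion of Singh and Zambon from fixed points to leaves of every dimension, and its hypothesis is weaker even for fixed points. For exact Courant algebroids it is the best possible criterion in terms of the first jet along the leaf. For Poisson structures it proves a conjecture of Crainic and Fernandes. We weaken in the same way the hypothesis of the Singh--Zambon theorem on $L_\infty$-subalgebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A compact leaf of a foliation may or may not survive a perturbation. The leaves $T^4\times\{y\}$ of $T^4\times\RR$, for example, all open up after an arbitrarily small tilt. If the leaves carry symplectic forms, which have to be deformed along with them, then fewer perturbations are available and a leaf has a better chance of surviving. The same question arises for the leaves of any Dirac structure.

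The known stability criteria \cite{CFrig}\cite{DW}\cite{CF}\cite{Singh}\cite{SZ} ask for a cohomology group to vanish. In this paper we show that the group need not vanish: it is enough that a connecting homomorphism sends its non-zero elements outside a certain cone of obstructions. We prove this first for $L_\infty[1]$-algebras, and then for compact leaves of Dirac structures.

\bigskip
Let $V$ be an $L_\infty[1]$-algebra, $W$ a subalgebra of finite codimension, and $Q$ a Maurer-Cartan element of $W$. Singh and Zambon \cite[theorem 2.1]{SZ} proved that if $H^0(V/W,d^Q)=0$, then the Maurer-Cartan elements near $Q$ can be moved into $W$ by gauge transformations. They asked when the surjectivity of $H^0(W)\to H^0(V)$ is enough \cite[remark 2.2]{SZ}; see also \cite{Singh2}. We attach to $W$ a cone $\cO(W,Q)\subset H^1(W,d^Q)$, which records the directions in which the Maurer-Cartan equation of $W$ can fail near $Q$. Leaving the technical assumptions aside, theorem \ref{thm:alg} reads as follows.

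\begin{thm*}
Suppose that the connecting map $H^0(V/W)\to H^1(W)$ sends no non-zero class into $\cO(W,Q)$. Then every Maurer-Cartan element of $V$ near $Q$ is gauge equivalent to one in $W$.
\end{thm*}

In particular surjectivity is enough when the cone is zero. In general it is not enough. Our hypothesis is modelled on the smoothness criterion of formal deformation theory (surjective on tangent spaces, injective on obstructions), see \cite{Manetti}.

\bigskip
Now let $A$ be a \emph{Dirac structure} in a Courant algebroid $E$ with anchor $\rho$, and let $S$ be a compact leaf of $A$. The Lie algebroid $A_S:=A|_S$ contains the ideal $\h:=(\rho^{-1}(TS))^\perp$, and $B:=A_S/\h$ is a Dirac structure in the Courant algebroid $\h^\perp/\h$ over $S$. It has an obstruction cone $\cO(B)\subset H^3(B)$. We write $H^\bullet(A_S,B)$ for the cohomology of $\Gamma(\wedge^\bullet A_S^*)/\Gamma(\wedge^\bullet B^*)$. Our main result is theorem \ref{thm:main}, of which this is a short version.

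\begin{thm*}
Suppose that the connecting map $H^2(A_S,B)\to H^3(B)$ sends no non-zero class into $\cO(B)$. Then every Dirac structure $C^1$-close to $A$ has a family of leaves near $S$, all diffeomorphic to $S$, parametrized by a ball in $H^1(A_S,B)$.
\end{thm*}

For exact Courant algebroids one has $B=TS$ and $\cO(B)=0$, and there is a converse (theorem \ref{thm:exact}).

\begin{thm*}
Let $E$ be exact. The leaf $S$ is stable for all Dirac structures with the same $1$-jet along $S$ as $A$ if and only if $H^2(S)\to H^2(A_S)$ is surjective.
\end{thm*}

These results compare with earlier work as follows.
\begin{itemize}
\item The case where $S$ is a point and $H^2(A_S,B)=0$ is \cite[theorem 5.7]{SZ}. For leaves of positive dimension of Dirac manifolds, Dufour and Wade \cite[\S4]{DW} find nearby leaves of the same dimension by a local argument, which does not control their topology.
\item For a Poisson structure, Crainic and Fernandes proved stability if $H^2(A_S,TS)=0$, and stability as a symplectic manifold if $H^2(A_S)=0$ \cite[theorems 1.1, 1.2]{CF}. Both results use the $C^\kappa$-topology with $\kappa>\frac12\dim S+1$. In the introduction of \cite{CF} they conjectured that at least one leaf diffeomorphic to $S$ persists as soon as the map $H^2(A_S)\to H^2(A_S,TS)$ is zero. Corollary \ref{cor:CF} proves this, with a whole family of leaves and in the $C^1$-topology. We know of no earlier proof. The ``only if'' part of the last theorem is, in the Poisson case, \cite[theorem 1.3]{CF}.
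\end{itemize}

The proofs follow the scheme of \cite{DW}\cite{Singh}\cite{SZ}: one first solves the problem up to an error lying in a slice, and then uses the Maurer-Cartan equation to show that the error is zero. Those papers use the equation only modulo the subalgebra. We also use its component along the subalgebra. As in \cite{CF}, leaves of positive dimension are sought as graphs of sections and controlled by an elliptic complex. We arrange the equation for the section to be semilinear, and this is why $C^1$-closeness suffices.

The examples in \S\ref{sec:ex} include stable leaves and stable fixed points to which the earlier criteria do not apply, and the conjugacy classes of a compact semisimple Lie group. They also show that the cone cannot be left out of the main theorem.

\section{Background on $L_\infty[1]$-algebras and obstructions}

In this section we fix notation and define the obstruction cone. Vector spaces are real, and the conventions on $L_\infty[1]$-algebras are those of \cite[\S1]{SZ}.

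Let $V$ be an $L_\infty[1]$-algebra with finitely many non-zero multibrackets $\mu_k$. For $X\in V^0$ put
$$
\cM(X):=\sum_{k\ge1}\frac1{k!}\mu_k(X,\dots,X),\qquad
\mu_1^X:=\sum_{k\ge0}\frac1{k!}\mu_{k+1}(X,\dots,X,\,\cdot\,).
$$
The \emph{Maurer-Cartan elements} are the zeros of $\cM\colon V^0\to V^1$. If $Q$ is one, then $d^Q:=\mu_1^Q$ is a differential, and on $V^0$ it is the derivative of $\cM$ at $Q$.

Suppose that $V^0$ and $V^1$ are locally convex spaces. For $\xi\in V^{-1}$, the \emph{gauge transform} $X^\xi$ is the value at time $1$ of the solution of $\dot X_t=\mu_1^{X_t}(\xi)$, $X_0=X$, provided this solution exists and is unique.

\begin{defi}
The \emph{obstruction cone} $\cO(V,Q)\subset H^1(V,d^Q)$ consists of the classes of those cocycles that can be written as $\lim_\alpha\lambda_\alpha\cM(X_\alpha)$, for a net $X_\alpha\to Q$ in $V^0$ and real numbers $\lambda_\alpha$.
\end{defi}

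The cone contains $0$ and is invariant under scalars. The next lemma, proved in appendix \ref{app}, shows that it is zero in unobstructed situations. The operator $R$ in the statement always exists in finite dimensions.

\begin{lemma}\label{lem:kur}
Let $\cM\colon \mathsf X\to \mathsf Y$ be a continuous polynomial map of Banach spaces with $\cM(0)=0$, and let $d$ be its derivative at $0$. Assume that
\begin{itemize}
\item[a)] there is a bounded operator $R\colon \mathsf Y\to \mathsf X$ with $dRd=d$,
\item[b)] the initial velocities of the differentiable paths in $\cM^{-1}(0)$ starting at $0$ are dense in $\ker d$.
\end{itemize}
If $x_\alpha\to0$ and $\lambda_\alpha\cM(x_\alpha)\to\omega$, then $\omega=dR\omega$.
\end{lemma}

\section{Stability theorem for $L_\infty[1]$-algebras}

We work in the setting of \cite[\S2]{SZ}. In b) we make explicit the continuity of the derivative, which is also needed for the transversality argument given there.

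\medskip
\begin{mdframed}
The data are:
\begin{itemize}
\item[i)] an $L_\infty[1]$-algebra $V$ with finitely many non-zero multibrackets, with locally convex topologies on $V^{-1},V^0,V^1$,
\item[ii)] a subalgebra $W$, closed and of finite codimension in these degrees,
\item[iii)] linear splittings $\sigma_i\colon V^i/W^i\to V^i$ for $i=-1,0$,
\item[iv)] a Maurer-Cartan element $Q\in W^0$.
\end{itemize}
We require that:
\begin{itemize}
\item[a)] the multibrackets $(V^0)^k\to V^1$ are continuous,
\item[b)] the map $(v,X)\mapsto X^{\sigma_{-1}(v)}$ is defined and continuous near $(0,Q)$ in $V^{-1}/W^{-1}\times V^0$, and $\ev_X(v):=X^{\sigma_{-1}(v)}+W^0$ is smooth in $v$, with derivative continuous in $(v,X)$,
\item[c)] these gauge transformations preserve Maurer-Cartan elements.
\end{itemize}
\end{mdframed}
\medskip

Denote by $\bd$ the differential induced by $d^Q$ on $V/W$, and by $\delta\colon H^0(V/W)\to H^1(W)$ the connecting map.

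\begin{thm}\label{thm:alg}
In the above setting, assume that
$$\delta^{-1}\big(\cO(W,Q)\big)=\{0\}.$$
Then there are neighborhoods $\cU\subset V^0$ of $Q$ and $U\subset V^{-1}/W^{-1}$ of $0$ such that, for every Maurer-Cartan element $X\in\cU$, the set
$$\{v\in U: X^{\sigma_{-1}(v)}\in W^0\}$$
is the graph of a smooth map defined on a neighborhood of $0$ in $\ker(\bd\colon V^{-1}/W^{-1}\to V^0/W^0)$.
\end{thm}

The idea is that if $w+\sigma_0(c)$ is Maurer-Cartan, with $w\in W^0$, then $d^Q\sigma_0(c)$ has to cancel $\cM(w)$ to leading order. The hypothesis forbids this unless $c$ points in a gauge direction.

\begin{proof}
Choose a norm on $V^0/W^0$ and a complement $Z$ to $\im\bd$ in this space.

\emph{Claim: $Q$ has a neighborhood $\mathcal N$ such that every Maurer-Cartan element $X\in\mathcal N$ with $X+W^0\in Z$ lies in $W^0$.}

Otherwise there is a net of Maurer-Cartan elements $X_\alpha\to Q$ of the form
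$$X_\alpha=w_\alpha+t_\alpha\sigma_0(u_\alpha),\qquad w_\alpha\in W^0,\quad t_\alpha>0,\quad u_\alpha\in Z,\quad |u_\alpha|=1.$$
Then $t_\alpha\to0$ and $w_\alpha\to Q$. Passing to a subnet, $u_\alpha$ converges to a unit vector $u\in Z$. Expanding $0=\cM(X_\alpha)$ in powers of $t_\alpha$ and using a), we get
$$-t_\alpha^{-1}\cM(w_\alpha)\longrightarrow d^Q\sigma_0(u).$$
The left hand side lies in the closed subspace $W^1$. Hence $\bd u=0$ and $\delta[u]\in\cO(W,Q)$. By hypothesis $u\in\im\bd$, which is impossible for a non-zero vector of $Z$. This proves the claim.

Let $g_X$ be the composition of $\ev_X$ with the projection onto $\im\bd$ along $Z$. The curve $t\mapsto Q^{t\xi}$ solves the gauge equation for $\xi$, so $g_Q(0)=0$ and the derivative of $g_Q$ at $0$ is $\bd$. Choose a complement $Y$ to $\ker\bd$ in $V^{-1}/W^{-1}$, and apply the implicit function theorem with parameter $X$. It gives arbitrarily small neighborhoods $U=U_1\times U_2\subset\ker\bd\times Y$ and $\cU$ such that, for $X\in\cU$, the set $g_X^{-1}(0)\cap U$ is the graph of a smooth map $U_1\to U_2$. By b) we may assume that $X^{\sigma_{-1}(v)}\in\mathcal N$ for $(v,X)\in U\times\cU$. If $X$ is Maurer-Cartan, then c) and the claim show that $g_X(v)=0$ if and only if $X^{\sigma_{-1}(v)}\in W^0$.
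\end{proof}

The hypothesis holds trivially if $H^0(V/W)=0$. By the long exact sequence, it also holds in the following case.

\begin{cor}
If $H^0(W)\to H^0(V)$ is surjective and $\cO(W,Q)=0$, then the conclusion of theorem \ref{thm:alg} holds.
\end{cor}

\begin{remark}
Surjectivity alone does not suffice. Let $V$ have basis $x,y$ in degree $0$ and $z$ in degree $1$, with only non-zero brackets $\mu_1(y)=z$ and $\mu_2(x,x)=-2z$. Let $W$ be spanned by $x,z$, and let $Q=0$. Then $H^0(W)\to H^0(V)$ is bijective. The Maurer-Cartan elements $tx+t^2y$ lie outside $W$ for $t\ne0$, and there are no non-trivial gauge transformations.
\end{remark}

\section{Background on Dirac structures and their leaves}\label{sec:back}

We recall what we need about Courant algebroids \cite{LWX} and Dirac structures \cite{Cou}, and introduce the objects that appear in the main theorem.

\subsection{Courant algebroids and Dirac structures}
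A Courant algebroid $E\to M$ has a pairing $\la\cdot,\cdot\ra$, an anchor $\rho$ and a bracket $\oo\cdot,\cdot\cc$, with the axioms of \cite[definition 3.1]{SZ}. In particular $\oo\rho^*df,\cdot\cc=0$, and
\begin{equation}\label{eq:leib}
\begin{aligned}
\oo X,fY\cc&=f\oo X,Y\cc+(\rho(X)f)Y,\\
\oo fX,Y\cc&=f\oo X,Y\cc-(\rho(Y)f)X+\la X,Y\ra\rho^*df.
\end{aligned}
\end{equation}
It is \emph{transitive} if $\rho$ is onto, and \emph{exact} if moreover $\ker\rho=\rho^*T^*M$. The exact ones are the twists of $\TT M:=TM\oplus T^*M$ by closed $3$-forms.

A subbundle $L$ is \emph{lagrangian} if $L^\perp=L$; the existence of one forces the pairing to have split signature. The \emph{Courant tensor} $\Upsilon_L\in\Gamma(\wedge^3L^*)$ is $\Upsilon_L(X,Y,Z)=\la\oo X,Y\cc,Z\ra$, and $L$ is a \emph{Dirac structure} if $\Upsilon_L=0$. In that case $L$ is a Lie algebroid, and its \emph{leaves} are the maximal connected integral manifolds of $\rho(L)$. If $D,K$ are complementary lagrangian subbundles, then $K\cong D^*$, and the lagrangian subbundles transverse to $K$ are the graphs $\{u+\iota_u\pp:u\in D\}$ with $\pp\in\Gamma(\wedge^2K)$. We regard the Courant tensor of such a graph as a section of $\wedge^3K$.

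We give the set of Dirac structures the compact-open $C^1$-topology. A compact leaf $S$ of $A$ is \emph{stable} if, for each neighborhood of $S$, all Dirac structures close enough to $A$ have a leaf in that neighborhood which is diffeomorphic to $S$.

Transitive Courant algebroids can be pulled back along smooth maps \cite[\S2]{LM}. For an embedding $i\colon S\to M$ one has $i^!E=\rho^{-1}(TS)/\rho^{-1}(TS)^\perp$, with the bracket computed by extending sections. For a vector bundle $p\colon\nu\to S$ and a Courant algebroid $F\to S$,
\begin{equation}\label{eq:pull}
p^!F=\frac{\{(a,v,\alpha)\in p^*F\oplus T\nu\oplus T^*\nu:\ \rho(a)=p_*v\}}{\{(\rho^*\mu,0,-p^*\mu):\ \mu\in T^*S\}}.
\end{equation}
A trivialization $\nu|_U=U\times\RR^k$ identifies $p^!F$ with the product $F|_U\times\TT\RR^k$. We use the following case of the splitting theorem of Bischoff, Bursztyn, Lima and Meinrenken.

\begin{prop}[{\cite[theorem 5.6]{BBLM}}]\label{prop:split}
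Let $E\to M$ be a transitive Courant algebroid and $i\colon S\to M$ a compact submanifold with normal bundle $p\colon\nu\to S$. Over a tubular neighborhood of $S$, the Courant algebroid $E$ is isomorphic to $p^!i^!E$.
\end{prop}

Composing with the pullback of an automorphism of $i^!E$, we may assume that the isomorphism induces the identity on $i^!E$.

\subsection{The cohomology and the obstruction cone of a leaf}
Let $S$ be a compact leaf of a Dirac structure $A\subset E$, and let $N$ be the leaf of $E$ containing $S$. By \eqref{eq:leib}, $E|_N$ is a transitive Courant algebroid over $N$. Each Dirac structure $L$ restricts to a Dirac structure in $E|_N$, continuously in $L$, and the leaves of $L|_N$ are leaves of $L$. \emph{We therefore replace $M$ by $N$ and assume that $E$ is transitive.}

Let $\nu=TN|_S/TS$ and $A_S=A|_S$, and put
$$\h:=\rho^{-1}(TS)^\perp\cong\nu^*,\qquad F:=i^!E=\h^\perp/\h,\qquad B:=A_S/\h.$$
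Here $\h\subset A_S$ because $A_S\subset\rho^{-1}(TS)$. Extending sections of $A_S$ to sections of $A$, we see that $B$ is a Dirac structure in $F$ and that $A_S\to B$ is a morphism of Lie algebroids. Both are transitive. So $\Omega(B):=\Gamma(\wedge B^*)$, with its differential $d_B$, is a subcomplex of $\Omega(A_S):=\Gamma(\wedge A_S^*)$, with its differential $d_A$. Denote by $H^\bullet(A_S,B)$ the cohomology of the quotient. There is an exact sequence
\begin{equation}\label{eq:les}
H^2(B)\longrightarrow H^2(A_S)\overset{\Phi}{\longrightarrow}H^2(A_S,B)\overset{\delta}{\longrightarrow}H^3(B).
\end{equation}
If $S$ is a point and $\g=A_S$, the quotient complex is the complex $\wedge\g^*/\wedge\h^\circ$ of \cite{SZ}. If $E$ is exact, the anchor $B\to TS$ is an isomorphism.

Choose a lagrangian complement to $B$ in $F$. For $\beta\in\Omega^2(B)$, let $\Upsilon(\beta)\in\Omega^3(B)$ be the Courant tensor of the graph of $\beta$.

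\begin{defi}\label{def:cone}
The \emph{obstruction cone} $\cO(B)\subset H^3(B)$ consists of the classes of those closed $\omega\in\Omega^3(B)$ for which there are $\beta_n\in\Omega^2(B)$ and $\lambda_n\in\RR$ with
$$\beta_n\to0\quad\text{and}\quad\lambda_n\Upsilon(\beta_n)\to\omega\quad\text{uniformly on }S.$$
We call $B$ \emph{unobstructed} if every closed element of $\Omega^2(B)$ is the initial velocity of a smooth family $\beta_t$ with $\beta_0=0$ and $\Upsilon(\beta_t)=0$.
\end{defi}

Neither notion depends on the complement. Indeed, a different choice changes the identification of a nearby lagrangian subbundle with $B$ by an automorphism of $B$, which tends uniformly to the identity as the subbundle tends to $B$.

\subsection{Elliptic complexes}\label{subsec:hodge}
Consider an elliptic complex of first order operators $d$ on the compact manifold $S$, and fix metrics. Let $P$ be the projection onto the finite-dimensional space of harmonic sections, and let $R=d^*G$, where $G$ is the Green operator. Then
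\begin{equation}\label{eq:hodge}
1=P+dR+Rd,\qquad PR=0,\qquad dRd=d,
\end{equation}
and $R$ is pseudodifferential of order $-1$ \cite[ch.~IV]{Wells}. Hence $R$ is bounded between the Sobolev spaces $\mathrm W^{k,\ell}\to \mathrm W^{k+1,\ell}$, for $k\in\mathbb Z$ and $1<\ell<\infty$ \cite[ch.~13]{Taylor}. Taking $k=0$ and $\ell>\dim S$, we see that $R$ is bounded for the supremum norm, which we denote by $\|\cdot\|$.

\section{Structure equations for Dirac structures near a leaf}\label{sec:eq}

We keep the setting of \S\ref{sec:back}, and identify $E$ with $p^!F$ near $S$ by proposition \ref{prop:split}. The result of this section is proposition \ref{prop:eq}, which describes a lagrangian subbundle along the graph of a section of $\nu$. For $E=\TT M$ the description amounts to the coupling data of Vorobjev \cite{Vor} (see \cite{Vai} for Dirac structures). The idea of restricting such data to sections comes from \cite{CF}.

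\subsection{A complement adapted to the leaf}
By lemma \ref{lem:compl}, $B$ has a lagrangian complement $B'\cong B^*$ in $F$ with
$$I:=\rho^*T^*S\subset B'\subset\ker\rho.$$
In terms of \eqref{eq:pull}, define
$$K:=\{[(a,v,0)]:a\in B',\ p_*v=0\}\cong p^*(B^*\oplus\nu).$$
For a local section $s$ of $\nu$, define along $\gr(s)$
$$A^s:=\{[(b,s_*\rho(b),\alpha)]:b\in B,\ \alpha\in(T\gr(s))^\circ\}.$$
These are complementary lagrangian subbundles, and $\rho(A^s)=T\gr(s)$. For $s=0$ we get the preimage of $B$ in $\h^\perp$, which is $A_S$. Thus
$$A_S^*=B^*\oplus\nu,\qquad K=p^*A_S^*,\qquad \wedge^\bullet A_S^*=\wedge^\bullet B^*\oplus\cJ^\bullet,$$
where $\cJ$ is the ideal generated by $\nu$. We denote $\cJ$-components by a bar. For $c\in\Gamma(\cJ)$ we write
$$d_Ac=\delta c+\bd c,\qquad\delta c\in\Omega(B),\quad\bd c\in\Gamma(\cJ).$$
Then $(\Gamma(\cJ),\bd)$ is the quotient complex, and $\delta$ induces the connecting map in \eqref{eq:les}. Since $\cJ^0=0$ and $\cJ^1=\nu$, we have $H^1(A_S,B)=\{z\in\Gamma(\nu):\bd z=0\}$.

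As $B'$ is isotropic and has zero anchor, \eqref{eq:leib} shows that the bracket $\Gamma(B')\times\Gamma(B')\to\Gamma(F)$ is tensorial. It vanishes when one argument lies in $I$. For $e\in\wedge^2A_S^*$ and $u\in A_S=B\oplus\nu^*$, let $u_B$ be the $B$-component of $u$, and let $e_u\in B'$ be the $B^*$-component of $\iota_ue$. We define a fiberwise polynomial map $q\colon\wedge^2A_S^*\to\wedge^3A_S^*$ by
\begin{equation}\label{eq:q}
q(e)(u,v,w):=\sum_{\mathrm{cycl}}\la\oo e_u,e_v\cc,w_B\ra+\la\oo e_u,e_v\cc,e_w\ra.
\end{equation}
It has only quadratic and cubic terms, and it maps $\wedge^2B^*$ to $\wedge^3B^*$. Adding an element of $I\wedge\nu$ to $e$ changes each $e_u$ by an element of $I$, so
\begin{equation}\label{eq:qinv}
q(e+e')=q(e)\qquad\text{for all }e'\in I\wedge\nu.
\end{equation}
If $E$ is exact, then $B'=I$ and $q=0$.

\subsection{The equations}
Let $L$ be a lagrangian subbundle transverse to $K$, defined over an open subset of $\nu$. Let $s$ be a local section of $\nu$ with values in that subset. Along $\gr(s)$, the bundle $L$ is the graph over $A^s$ of a section of $\wedge^2K$. We regard the latter as a local section $e_L(s)$ of $\wedge^2A_S^*$.

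Given a local frame $\theta_a$ of $\nu$, with fiber coordinates $y^a$, we write $\partial_a=\partial/\partial y^a$, and $\iota^a$ for the contraction with $dy^a\in\nu^*$. Repeated indices are summed.

\begin{prop}\label{prop:eq}
There is a smooth fiber-preserving map $f_L$, from the domain of $L$ to $\wedge^2A_S^*$, with the following properties. Write $e=e_L(s)$.
\begin{itemize}
\item[i)] For every $s$ we have $e=f_L(s)-d_As$.
\item[ii)] Along $\gr(s)$, the Courant tensor of $L$ is
\begin{equation}\label{eq:struct}
\Upsilon_L=d_Ae-\iota^ae\wedge(\partial_af_L)(s)+q(e).
\end{equation}
\item[iii)] We have $p_*\rho(L)=TS$. Further, $\rho(L)=T\gr(s)$ along $\gr(s)$ if and only if $\overline e=0$.
\item[iv)] Every smooth fiber-preserving map is $f_L$ for a unique $L$. Near $S$, the bundle $L$ is the graph of $f_L-f_A$ over $A$. The $1$-jet of $f_A$ vanishes along $S$.
\end{itemize}
Moreover, with respect to $B'$ we have $\Upsilon(\beta)=d_B\beta+q(\beta)$ for all $\beta\in\Omega^2(B)$.
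\end{prop}

\begin{proof}
We work in a trivialization, where $E=F|_U\times\TT\RR^k$ and $K=B'\times T\RR^k$, with $\theta_a=\partial_a$. Then $L$ is the graph of a $2$-form $\pp(x,y)$ over $D:=B\times T^*\RR^k$. Extend $d_B$ by $d_By^a=0$ and $d_B\theta_a=0$; this is the Lie algebroid differential of $D$.

\emph{Claim: the Courant tensor of $L$ is}
\begin{equation}\label{eq:local}
\Upsilon_L=d_B\pp-\iota^a\pp\wedge\partial_a\pp+q(\pp).
\end{equation}

Take dual frames $b_i$ of $B$ and $\xi^i$ of $B'$. The frame $\{b_i,\xi^i,dy^a,\theta_a\}$ of $E$ has constant pairings. Let $\nabla$ be the flat connection it defines, and let $\tau$ be the $3$-form on $E$ which equals $\la\oo\cdot,\cdot\cc,\cdot\ra$ on the frame. Then $\tau$ depends only on the $F$-components of its arguments. By \eqref{eq:leib},
\begin{equation}\label{eq:frame}
\la\oo X,Y\cc,Z\ra=\tau(X,Y,Z)+\la\nabla_{\rho X}Y,Z\ra-\la\nabla_{\rho Y}X,Z\ra+\la\nabla_{\rho Z}X,Y\ra.
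\end{equation}
Insert $X_u:=u+\iota_u\pp$, $X_v$ and $X_w$, where $u,v,w\in\{b_i,dy^a\}$. Since $\rho(X_u)=\rho(u)-(\iota^a\pp)(u)\partial_a$, the last three terms add up to
$$\sum_{\mathrm{cycl}}\rho(X_u)\big(\pp(v,w)\big)=\sum_{\mathrm{cycl}}\rho(u)\big(\pp(v,w)\big)-(\iota^a\pp\wedge\partial_a\pp)(u,v,w).$$
Now expand $\tau(X_u,X_v,X_w)$ in powers of $\pp$. The constant term vanishes because $B$ is Dirac. The linear term is $-\sum_{\mathrm{cycl}}\pp(\oo u,v\cc,w)$, which together with $\sum_{\mathrm{cycl}}\rho(u)(\pp(v,w))$ gives $d_B\pp$. The remaining terms are $q(\pp)$. This proves the claim. The case $k=0$ of the same computation gives the formula for $\Upsilon(\beta)$.

Let $\pp_A$ be the $2$-form describing $A$ near $S$. It vanishes at $y=0$, since $A_S=D|_S$. Put $j_a:=\partial_a\pp_A|_{y=0}$. Equation \eqref{eq:frame}, applied to the sections $X_u,X_v$ of $A$ and to $Z=\theta_a$, gives $\la\oo X_u,X_v\cc,\theta_a\ra=\partial_a\pp_A(u,v)$. So $d_A\theta_a=-j_a$. As $d_A=d_B$ on $\Omega(B)$, we obtain
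\begin{equation}\label{eq:dA}
d_A=d_B-j_a\wedge\iota^a\qquad\text{on }\Omega(A_S)|_U.
\end{equation}

i) The bundle $A^s$ is spanned by the vectors $b+(\rho(b)s^a)\theta_a$ and $dy^a-\rho^*ds^a$. So it is the graph over $D$ of $d_Bs^a\wedge\theta_a$, and
\begin{equation}\label{eq:e}
e=\pp(x,s(x))-d_Bs^a\wedge\theta_a.
\end{equation}
By \eqref{eq:dA}, statement i) holds with $f_L(x,y):=\pp(x,y)-y^aj_a(x)$. The sum $e_L(s)+d_As$ does not depend on the trivialization, so neither does $f_L$. This formula for $f_L$ also proves iv).

ii) From \eqref{eq:e}, the chain rule and \eqref{eq:qinv} we get
$$d_Be=d_B\pp+d_Bs^a\wedge\partial_a\pp,\qquad\iota^ae=\iota^a\pp+d_Bs^a,\qquad q(e)=q(\pp),$$
where the right hand sides are evaluated at $y=s(x)$. Hence along $\gr(s)$ the expression \eqref{eq:local} equals $d_Be-\iota^ae\wedge\partial_a\pp+q(e)$. Now substitute $\partial_a\pp=\partial_af_L+j_a$ and use \eqref{eq:dA}.

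iii) For $u\in A^s$ we have $\rho(u+\iota_ue)=\rho(u)-(\iota^ae)(u)\partial_a$, and $\rho(u)$ ranges over $T\gr(s)$. This proves both statements, since $\overline e=0$ means that $\iota^ae=0$ for all $a$.
\end{proof}

\begin{lemma}\label{lem:ell}
\begin{itemize}
\item[]
\item[i)] The complexes $(\Gamma(\cJ),\bd)$ and $(\Omega(B),d_B)$ are elliptic.
\item[ii)] The operator $\delta$ is a bundle map, and so is the composition of $\bd\colon\Gamma(\nu)\to\Gamma(\cJ^2)$ with the projection to $\cJ^2/(I\wedge\nu)$.
\item[iii)] There is $\gamma\in(0,1]$ such that $|z(x)|\ge\gamma\|z\|$ for all $z\in H^1(A_S,B)$ and $x\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
The symbol of $d_A$ at $\mu\in T^*S$ is the wedge product with $\rho^*\mu\in I\subset B^*$. It preserves $\cJ=\wedge B^*\otimes\wedge^{\ge1}\nu$ and maps $\nu$ into $I\wedge\nu$, which gives ii). As $B$ is transitive, $\rho^*\mu\neq0$ for $\mu\ne0$, which gives i).

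For iii), choose a splitting $\sigma\colon TS\to B$ of the anchor. Then $\nabla_Xs:=\iota_{\sigma(X)}\bd s$ is a connection on $\nu$, and the elements of $H^1(A_S,B)$ are parallel. So the non-zero ones vanish nowhere on the connected manifold $S$. The bound follows because $S$ and the unit sphere of $H^1(A_S,B)$ are compact.
\end{proof}

\section{Main theorem: Stability of compact leaves of Dirac structures}

In this section we prove the stability criterion, and then specialize it to exact Courant algebroids. When $\dim S>0$ the quotient complex is infinite-dimensional, so theorem \ref{thm:alg} does not apply. We carry out the two steps of its proof directly.

\subsection{The stability criterion}

\begin{thm}[Stability of compact leaves]\label{thm:main}
Let $A$ be a Dirac structure in a Courant algebroid $E$, and let $S$ be a compact leaf of $A$. Assume that the connecting map $\delta\colon H^2(A_S,B)\to H^3(B)$ satisfies
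\begin{equation}\label{eq:hyp}
\delta^{-1}\big(\cO(B)\big)=\{0\}.
\end{equation}
Let $\widetilde N$ be a neighborhood of $S$ in the leaf of $E$ containing it.

Then there are a $C^1$-neighborhood $\cU$ of $A$ in the space of Dirac structures and an open ball $\mathbb B\subset H^1(A_S,B)$ around $0$ such that every $L\in\cU$ admits a smooth embedding
$$S\times\mathbb B\to\widetilde N$$
which maps each $S\times\{z\}$ onto a leaf of $L$.

In a suitable tubular neighborhood these leaves are graphs of sections $s_z$, and there are constants $r',C>0$, independent of $L$, such that:
\begin{itemize}
\item[a)] every leaf of $L$ which is the graph of a section $s$ with $\|s\|<r'$ belongs to the family,
\item[b)] $\|s_0\|$ is at most $C$ times the $C^0$-distance between $L|_S$ and $A|_S$.
\end{itemize}
\end{thm}

We use the notation of \S\ref{sec:eq}. Fix metrics on $S$, $B$ and $\nu$, and let $P,R$ be the operators of \S\ref{subsec:hodge} for the complex $(\Gamma(\cJ),\bd)$. Denote by $D^vf_L$ the derivative of $f_L$ along the fibers of $\nu$. We have to solve the overdetermined equation $\overline{e_L(s)}=0$. The next lemma reduces it to the equation $R\,\overline{e_L(s)}=0$.

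\begin{lemma}\label{lem:vanish}
Assume \eqref{eq:hyp}. There is $\eta>0$ with the following property. Let $s\in\Gamma(\nu)$, and let $L$ be a Dirac structure transverse to $K$ along $\gr(s)$, such that
\begin{equation}\label{eq:small}
\|s\|\le\eta,\qquad\|f_L(s)\|\le\eta,\qquad\|(D^vf_L)(s)\|\le\eta.
\end{equation}
If $R\,\overline{e_L(s)}=0$, then $\overline{e_L(s)}=0$.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:small} holds for some $\eta\le1$. Below, $C$ denotes constants independent of $\eta$, $s$ and $L$. By proposition \ref{prop:eq} i), we have $e:=e_L(s)=\beta+c$ with
$$\beta=(f_L-\overline{f_L})(s)-\delta s\in\Omega^2(B),\qquad c=\overline{f_L}(s)-\bd s\in\Gamma(\cJ^2).$$
Let $c'$ be the component of $c$ orthogonal to $I\wedge\nu$. By lemma \ref{lem:ell} ii), neither $\beta$ nor $c'$ involves derivatives of $s$. Hence $\|\beta\|+\|c'\|\le C\eta$. Since $q$ has no linear term, \eqref{eq:qinv} gives
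$$\|q(e)-q(\beta)\|=\|q(\beta+c')-q(\beta)\|\le C\eta\|c'\|\le C\eta\|c\|.$$
As $L$ is Dirac and $\iota^ae=\iota^ac$, equation \eqref{eq:struct} reads
$$\Upsilon(\beta)+\delta c+\bd c=\iota^ac\wedge(\partial_af_L)(s)-\big(q(e)-q(\beta)\big).$$
The right hand side has norm at most $C\eta\|c\|$. Taking the components in $\cJ^3$ and in $\wedge^3B^*$, we obtain
\begin{equation}\label{eq:two}
\|\bd c\|\le C\eta\|c\|,\qquad\|\Upsilon(\beta)+\delta c\|\le C\eta\|c\|.
\end{equation}

If the lemma fails, then for each $\eta=1/n$ we find such $\beta_n,c_n$ with $Rc_n=0$ and $c_n\ne0$. Put $u_n:=c_n/\|c_n\|$. By \eqref{eq:hodge} we have $u_n=Pu_n+R\bd u_n$, and the last term tends uniformly to zero by the first inequality in \eqref{eq:two}. The harmonic space is finite-dimensional, so a subsequence of $u_n$ converges uniformly to a harmonic section $u$ with $\|u\|=1$. In particular $[u]\neq0$ in $H^2(A_S,B)$.

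Since $\delta$ is a bundle map, the second inequality in \eqref{eq:two} shows that along this subsequence
$$-\|c_n\|^{-1}\Upsilon(\beta_n)\longrightarrow\delta u\qquad\text{uniformly}.$$
Also $\|\beta_n\|\le C/n$. Thus $\delta[u]\in\cO(B)$, contradicting \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Take $\gamma$ as in lemma \ref{lem:ell} and $\eta$ as in lemma \ref{lem:vanish}. Decrease $\eta$ so that $\eta\le\frac12$ and $\eta\|R\|\le\gamma/4$, where $\|R\|$ is the operator norm on continuous sections. By proposition \ref{prop:eq} iv), we can choose $0<r\le\eta$ so that the closed disc bundle $\nu_r$ lies in $\widetilde N$ and $L=A$ satisfies
$$L\text{ is transverse to }K\text{ on }\nu_r,\qquad\sup_{\nu_r}|D^vf_L|<\eta,\qquad\|f_L(0)\|<\eta r.$$
These conditions define a $C^1$-neighborhood $\cU$ of $A$. For $L\in\cU$ they imply that $|f_L|\le2\eta r\le\eta$ on $\nu_r$. So \eqref{eq:small} holds whenever $\|s\|\le r$. Let $\mathbb B:=\{z\in H^1(A_S,B):\|z\|<r/2\}$, and fix $L\in\cU$.

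\emph{Step 1: the reduced equation.} On $\Gamma(\nu)$ we have $R\bd=1-P$. Hence
\begin{equation}\label{eq:red}
R\,\overline{e_L(s)}=R\overline{f_L}(s)-s+Ps.
\end{equation}
For $z\in\mathbb B$, consider the map
$$s\mapsto z+R\overline{f_L}(s)$$
on the continuous sections with $\|s\|\le r$. Its values have norm less than $r/2+2\eta r\|R\|\le r$, and its Lipschitz constant is at most $\gamma/4$. So it has a unique fixed point $s_z$, and $\|s_z\|<r$. Since $PR=0$, we have $Ps_z=z$.

\emph{Step 2: regularity.} By the implicit function theorem, $z\mapsto s_z$ is smooth as a map into the continuous sections. Fix $\ell>\dim S+1$. The identity $s_z=z+R\overline{f_L}(s_z)$ shows that it is smooth as a map into $\mathrm W^{1,\ell}$. For $k\ge1$, composition with $\overline{f_L}$ is a smooth operation on $\mathrm W^{k,\ell}$, and $R$ gains one derivative. By induction $z\mapsto s_z$ is smooth into every $\mathrm W^{k,\ell}$. Hence $(x,z)\mapsto s_z(x)$ is smooth.

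\emph{Step 3: the graphs are leaves.} By \eqref{eq:red} we have $R\,\overline{e_L(s_z)}=0$, so $\overline{e_L(s_z)}=0$ by lemma \ref{lem:vanish}. By proposition \ref{prop:eq} iii), the connected manifold $\gr(s_z)$ is an open subset of a leaf of $L$. Being compact, it is the whole leaf.

\emph{Step 4: the embedding.} The Lipschitz bound gives $\|s_z-s_{z'}\|\le\frac43\|z-z'\|$, and therefore $\|(s_z-z)-(s_{z'}-z')\|\le\frac\gamma3\|z-z'\|$. By lemma \ref{lem:ell} iii),
$$|s_z(x)-s_{z'}(x)|\ge\tfrac{2\gamma}3\|z-z'\|\qquad\text{for all }x\in S.$$
The map $(x,z)\mapsto s_z(x)$ covers the identity of $S$, so it is an injective immersion with continuous inverse.

Finally, choose $r'\le r$ so that $\|s\|<r'$ implies $Ps\in\mathbb B$. If the graph of such an $s$ is a leaf, then \eqref{eq:red} vanishes, so $s=s_{Ps}$ by uniqueness of the fixed point. This proves a). The Lipschitz bound also gives $\|s_0\|\le\frac43\|R\|\,\|f_L(0)\|$. This proves b), because $L|_S$ is the graph of $f_L(0)$ over $A_S$.
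\end{proof}

The next corollary lists cases in which the cone need not be computed.

\begin{cor}\label{cor:cases}
The conclusion of theorem \ref{thm:main} holds in each of the following cases:
\begin{itemize}
\item[i)] $H^2(A_S,B)=0$,
\item[ii)] $H^2(B)\to H^2(A_S)$ is surjective and $B$ is unobstructed.
\end{itemize}
\end{cor}

\begin{proof}
Case i) is clear. In case ii), $\delta$ is injective by \eqref{eq:les}, so it suffices to show that $\cO(B)=0$. Fix $\ell>2\dim S+3$. Let $\mathsf X$ be the space of $\mathrm L^\ell$-sections of $\wedge^2B^*$, and $\mathsf Y$ the space of $\mathrm W^{-1,\ell}$-sections of $\wedge^3B^*$. By the Sobolev embedding $\mathrm L^{\ell/3}\subset\mathrm W^{-1,\ell}$, the map $\Upsilon=d_B+q$ extends to a continuous polynomial map $\mathsf X\to \mathsf Y$.

Let $R_B$ be the operator of \S\ref{subsec:hodge} for $\Omega(B)$. It satisfies a) of lemma \ref{lem:kur}. The bounded projection $1-R_Bd_B$ of $\mathsf X$ onto $\ker d_B$ preserves smoothness. So the smooth closed forms are dense in $\ker d_B$, and b) holds because $B$ is unobstructed. By the lemma, every $\omega$ as in definition \ref{def:cone} equals $d_BR_B\omega$, and so is exact.
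\end{proof}

\subsection{Exact Courant algebroids}
For exact Courant algebroids, hypothesis \eqref{eq:hyp} depends only on the Lie algebroid $A_S$, and no weaker condition on the $1$-jet of $A$ implies stability.

\begin{thm}\label{thm:exact}
Let $S$ be a compact leaf of a Dirac structure $A$ in an exact Courant algebroid. The following are equivalent:
\begin{itemize}
\item[i)] the map $\rho^*\colon H^2(S)\to H^2(A_S)$ is surjective,
\item[ii)] $S$ is a stable leaf of every Dirac structure which is defined near $S$ and has the same $1$-jet along $S$ as $A$.
\end{itemize}
When they hold, so does the full conclusion of theorem \ref{thm:main}.
\end{thm}

\begin{proof}
Here $B=TS$ and $q=0$, so $\Upsilon(\beta)=d\beta$. A uniform limit of exact forms is orthogonal to the harmonic forms. Hence $\cO(B)=0$, and by \eqref{eq:les} condition i) is equivalent to \eqref{eq:hyp}. The Lie algebroid $A_S$ is determined by the $1$-jet of $A$ along $S$. So theorem \ref{thm:main} shows that i) implies ii) and the last assertion.

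If i) fails, there is a closed $\omega\in\Omega^2(A_S)$ with $\Phi[\omega]\ne0$. Let $L_t$ be the lagrangian subbundle over $\nu$ for which $f_{L_t}=t\omega$, constant along the fibers. By \eqref{eq:struct}, its Courant tensor along any $\gr(s)$ is $d_A(t\omega-d_As)=0$. So $L_t$ is a smooth family of Dirac structures. By proposition \ref{prop:eq} iv), $L_0$ has the same $1$-jet along $S$ as $A$.

Suppose that $L_t$ has a compact leaf of the same dimension as $S$. By proposition \ref{prop:eq} iii), this leaf is a finite covering of $S$, and its local sheets are graphs of solutions of $\bd s=t\overline\omega$. The average of the sheets is a global solution. So $t\Phi[\omega]=0$, that is, $t=0$. Thus $S$ is not a stable leaf of $L_0$.
\end{proof}

For the graph of a Poisson structure $\pi$, the groups $H^\bullet(A_S)$ and $H^\bullet(A_S,TS)$ are the restricted and relative Poisson cohomologies $H^\bullet_{\pi,S}(M)$ and $H^\bullet_\pi(M,S)$ of \cite{CF}. By \eqref{eq:les}, we obtain the conjecture of Crainic and Fernandes in the following stronger form.

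\begin{cor}\label{cor:CF}
Let $S$ be a compact symplectic leaf of a Poisson manifold $(M,\pi)$. Assume that $\Phi\colon H^2_{\pi,S}(M)\to H^2_\pi(M,S)$ is zero. Then, given a neighborhood of $S$, every Poisson structure sufficiently $C^1$-close to $\pi$ has in that neighborhood a family of symplectic leaves diffeomorphic to $S$, smoothly parametrized by a ball in $H^1_\pi(M,S)$.
\end{cor}

\section{Examples}\label{sec:ex}

In the first two examples $\nu$ is the trivial line bundle, with frame $\theta$ and fiber coordinate $y$.

\begin{ep}[Families of symplectic forms]
Let $\omega_y$, $y\in\RR$, be a smooth family of symplectic forms on a compact connected manifold $S$, and let $\sigma=\frac{d}{dy}\big|_{0}\omega_y$. The subbundle
$$A=\{X+\iota_X\omega_y+a\,dy: X\in TS,\ a\in\RR\}\subset\TT(S\times\RR)$$
is the graph of a Poisson structure with leaves $S\times\{y\}$. For the leaf $y=0$ we have $\pp_A=\omega_y-\omega_0$, so $d_A\theta=-\sigma$. Hence $H^k(A_S,B)=H^{k-1}(S)$, and $\delta\colon H^1(S)\to H^3(S)$ is the product with $[\sigma]$. If this map is injective, then by corollary \ref{cor:CF} every $C^1$-close Poisson structure has an open set filled by leaves diffeomorphic to $S$.

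By the hard Lefschetz theorem, this applies to $\omega_y=e^y\omega$ for every compact K\"ahler manifold $(S,\omega)$ of complex dimension at least $2$. For $S=T^4$ we get $H^2_\pi(M,S)=\RR^4$ and $H^2_{\pi,S}(M)=\RR^5$, so neither of \cite[theorems 1.1, 1.2]{CF} applies. The leaf is not stable as a leaf of a foliation, since $\ker(dy-t\,dx^1)$ has no compact leaves for $t\neq0$.
\end{ep}

\begin{ep}[Fixed points and the role of the cone]
Fix $m\ge2$ and $\lambda\in\{0,1\}$. Let $\mathfrak l$ be a vector space whose dual has basis $\xi^1,\dots,\xi^{2m},\zeta^1,\zeta^2,\zeta^3$, and let $z_1,z_2,z_3$ be the last three vectors of the dual basis. Give $\mathfrak d=\mathfrak l\oplus\mathfrak l^*$ the natural pairing, and the Lie bracket whose only non-zero values on the basis are $[\zeta^1,\zeta^2]=\lambda z_3$ and its cyclic permutations. This is a Courant algebroid over a point. Take $E=\mathfrak d\times\TT\RR$, $B=\mathfrak l$ and $B'=\mathfrak l^*$. Then $d_B=0$, and \eqref{eq:q} becomes
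$$q(e)=-\lambda\,\iota_{z_1}e\wedge\iota_{z_2}e\wedge\iota_{z_3}e.$$

Let $\omega=\xi^1\wedge\xi^2+\dots+\xi^{2m-1}\wedge\xi^{2m}$. By \eqref{eq:local}, the graph $A$ of $\pp_A=y\omega$ is a Dirac structure, and $y=0$ is a fixed point. We have $d_A\theta=-\omega$, so
$$H^1(A_S,B)=\RR\theta,\qquad H^2(A_S,B)=\mathfrak l^*\wedge\theta,\qquad\delta(\mu\wedge\theta)=\mu\wedge\omega.$$
Thus \cite[theorem 5.7]{SZ} never applies, whereas $\delta$ is always injective.
\begin{itemize}
\item[a)] If $\lambda=0$, then $\cO(B)=0$. By theorem \ref{thm:main}, every nearby Dirac structure has an interval of fixed points.
\item[b)] If $\lambda=1$, then $\cO(B)$ is non-zero and consists of decomposable $3$-forms, since these form a closed cone. Let $m\ge3$ and $\mu\ne0$. Then $\omega$ has rank at least $4$ on $\ker\mu$, so $\mu\wedge\omega$ is not decomposable. Hence \eqref{eq:hyp} holds, with the same conclusion as in a).
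\item[c)] If $\lambda=1$ and $m=2$, consider
$$\pp_t=y\omega+t\sum_{i=1}^3\zeta^i\wedge\xi^i+t^3\,\xi^3\wedge\theta.$$
By \eqref{eq:local} its Courant tensor is $t^3\xi^3\wedge\omega-t^3\xi^1\wedge\xi^2\wedge\xi^3=0$. For $t\ne0$ we have $\iota_{dy}\pp_t=-t^3\xi^3\neq0$ everywhere, so this Dirac structure has no fixed point. The fixed point of $A$ is not stable.
\end{itemize}
For $m=2$, cases a) and c) have the same Lie algebra $\g=A_S$ and the same ideal $\h$. So the literal analogue of the Crainic--Fernandes conjecture fails for general Courant algebroids, and the pair $(\g,\h)$ does not distinguish these two cases.
\end{ep}

\begin{ep}[Cartan-Dirac structure]
Let $G$ be a compact connected semisimple Lie group, with Lie algebra $\g$ and a bi-invariant Riemannian metric. The Cartan-Dirac structure \cite{SW} lives in an exact Courant algebroid over $G$. As a Lie algebroid it is the action algebroid of the conjugation action, so its leaves are the conjugacy classes. The stability of the leaf $\{1\}$ is shown in \cite[example 6.4]{SZ}.

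For any conjugacy class $S$, the complex $\Omega(A_S)$ is the Chevalley-Eilenberg complex of $\g$ with values in $C^\infty(S)$. The Casimir operator acts by zero on its cohomology. On $C^\infty(S)$ it is elliptic and self-adjoint, with kernel the constants, so it is invertible on the functions of mean zero. Hence $H^\bullet(A_S)=H^\bullet(\g)$, which vanishes in degrees $1$ and $2$. It follows that $H^1(A_S,B)\cong H^2(S)$. By theorem \ref{thm:exact}, \emph{every} conjugacy class $S$ is stable, and persists in a family with $\dim H^2(S)$ parameters.
\end{ep}

\appendix
\section{}\label{app}

This appendix contains the proofs of two lemmas used above. The first one uses Kuranishi's change of variables \cite{Kur}.

\begin{proof}[Proof of lemma \ref{lem:kur}]
The polynomial map
$$k(x):=(1-Rd)x+R\cM(x)$$
has derivative the identity at $0$, so it has an analytic local inverse. The first summand lies in $\ker d$, by a). Put $\kappa:=(1-dR)\circ\cM\circ k^{-1}$. This map is analytic near $0$, and its derivative at $0$ is $(1-dR)d=0$.

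We claim that $\kappa$ vanishes on $\ker d$ near $0$. If not, let $\kappa_m$ be the non-zero Taylor term of $\kappa|_{\ker d}$ of lowest degree $m$. Let $x_t$ be a path in $\cM^{-1}(0)$ starting at $0$ with velocity $v$. Then $k(x_t)\in\ker d$ and $k(x_t)=tv+o(t)$, so
$$0=\kappa(k(x_t))=t^m\kappa_m(v)+o(t^m).$$
By b), $\kappa_m$ vanishes on a dense subset of $\ker d$, which is a contradiction.

The claim and the mean value inequality give, as $x\to0$,
$$|(1-dR)\cM(x)|=\big|\kappa(k(x))-\kappa((1-Rd)x)\big|\le o(1)\,|R\cM(x)|.$$
Taking $x=x_\alpha$, multiplying by $|\lambda_\alpha|$ and passing to the limit, we get $(1-dR)\omega=0$.
\end{proof}

The second lemma provides the complement used in \S\ref{sec:eq}.

\begin{lemma}\label{lem:compl}
Let $F\to S$ be a Courant algebroid and $B$ a lagrangian subbundle with $\rho(B)=TS$. Then $B$ has a lagrangian complement $B'$ with $\rho^*T^*S\subset B'\subset\ker\rho$.
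\end{lemma}

\begin{proof}
Let $I=\rho^*T^*S=(\ker\rho)^\perp\subset\ker\rho$. From $B+\ker\rho=F$ we get $B\cap I=0$. So $B\cap\ker\rho$ has a complement $Y$ in $\ker\rho$ which contains $I$, and $F=B\oplus Y$. Define $\phi\colon Y\to B$ by $\la\phi(a),a'\ra=\la a,a'\ra$ for all $a'\in Y$. Then $B':=\{a-\frac12\phi(a):a\in Y\}$ is a lagrangian complement to $B$. As $\phi$ vanishes on $I$, we have $I\subset B'$, and hence $B'\subset I^\perp=\ker\rho$.
\end{proof}

\end{document}
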